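\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Forms over imperfect PAC fields]{Forms over imperfect PAC fields and twisted arcs}
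\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove that over any field $k$ of characteristic $p$ with $[k:k^p]=p$, a hypersurface of degree $d<n$ in $\BP^{n-1}$ contains a geometrically integral subvariety. The proof is a dimension count in a twisted space of arcs.

Then we solve the analog of Ax's problem for imperfect fields: an imperfect pseudo algebraically closed field $k$ is $C_i$ if and only if $[k:k^p]\le p^i$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Subject of the article}

A field $k$ is $C_i$ if every form over $k$ of degree $d$ in more than $d^i$ variables has a nontrivial zero. It is \emph{pseudo algebraically closed} (PAC) if every geometrically integral $k$-variety has a $k$-point. Ax \cite[Problem 3]{Ax} asked whether perfect PAC fields are $C_1$, and Koll\'ar \cite{Ko} proved that in characteristic $0$ they are.

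This article is about imperfect fields. For them the question has to be modified, because a $C_i$ field $k$ of characteristic $p$ satisfies $[k:k^p]\le p^i$. We prove that for imperfect PAC fields there is no other obstruction. If $[k:k^p]=p^e$, this gives the optimal property $C_e$, while the published results known to us give $C_{e+2}$ in general (see \S\ref{ss:earlier}).

What we really prove is a theorem on arbitrary fields of finite positive degree of imperfection, which says that a system of equations of low degree vanishes on a geometrically integral variety. The difficulty specific to imperfect fields is to make this variety geometrically \emph{reduced}. To achieve this, we expand the coefficients of the equations in Taylor series and study the approximate solutions in $\bar k[[t]]$ of the resulting system. The largest families of approximate solutions single out a prime ideal, and this ideal defines the required variety.

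\subsection{Structure of the article}
The theorem and its corollaries are stated in \S\ref{s:main}.

In \S\ref{s:arcs} we define twisted contact loci and show that their codimension is subadditive. In \S\ref{s:one} we use this to treat the case $[k:k^p]=p$, which is the essential one. The key inequality is \eqref{e:subadd}.

In \S\ref{s:general} we pass to the general case by a variant of the argument of Tsen and Lang.

\section{The main theorem} \label{s:main}

\subsection{Conventions} \label{ss:conventions}
Fields have characteristic $p>0$ unless stated otherwise. A \emph{form} is a homogeneous polynomial of positive degree; it is allowed to be zero. An extension $F/k$ is \emph{regular} if it is separable and $k$ is algebraically closed in $F$.

We use the following standard facts (see, e.g., \cite[Ch.~2]{FJ} and \cite[\S 26]{Ma}).

(a) An extension $F/k$ is separable if and only if a $p$-basis of $k$ stays $p$-independent in $F$. If $F/k$ is separable and algebraic, it stays a $p$-basis.

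(b) Elements $b_1,\ldots ,b_e\in F$ are $p$-independent if and only if $F$ has derivations $\partial_1,\ldots ,\partial_e$ with $\partial_ib_j=\delta_{ij}$.

(c) An integral $k$-scheme of finite type is geometrically integral if and only if its function field is regular over $k$. So if a $k$-scheme $X$ of finite type has a point with values in a regular extension of $k$, then the closure of the image of this point is a geometrically integral subvariety of $X$.

\subsection{Formulation of the theorem}

\begin{thm} \label{t:main}
Let $k$ be a field with $[k:k^p]=p^e$, where $1\le e<\infty$. Let $X\subset\BP^{n-1}_k$ be defined by forms $f_1,\ldots ,f_r$ of degrees $d_1,\ldots ,d_r$. If
\[
d_1^e+\ldots +d_r^e<n,
\]
then $X$ contains a geometrically integral closed $k$-subvariety $Y$. Moreover, one can choose $Y$ so that $\dim Y\ge n-1-\sum_j d_j^e$.
\end{thm}

The proof occupies \S\ref{s:arcs}--\ref{s:general}.

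\begin{cor} \label{c:PAC}
Let $F$ be an imperfect PAC field or, more generally, a finitely generated extension of such a field. Then $F$ is $C_i$ if and only if $[F:F^p]\le p^i$.
\end{cor}

\begin{proof}
If $[F:F^p]>p^i$ then $F$ has $i+1$ elements that are $p$-independent. The form \eqref{e:anisotropic} built from them has degree $p$, has $p^{i+1}$ variables, and has no nontrivial zero in $F$. So $F$ is not $C_i$.

Conversely, suppose that $[F:F^p]\le p^i$ and that $F$ is finitely generated of transcendence degree $\delta$ over an imperfect PAC field $k$. Then $[F:F^p]=p^\delta [k:k^p]$, so $[k:k^p]=p^e$ with $e\ge 1$ and $e+\delta\le i$. Theorem~\ref{t:main} shows that $k$ is $C_e$. By the theorem of Lang and Nagata \cite{La,Na}, an extension of transcendence degree $\delta$ of a $C_e$ field is $C_{e+\delta}$.
\end{proof}

\begin{cor} \label{c:global}
Let $k$ be a global field of characteristic $p$. Let $f_1,\ldots ,f_r$ be forms over $k$ in $n>\sum_j\deg f_j$ variables. Then they have a common nontrivial zero in all but finitely many completions of $k$.
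\end{cor}

\begin{proof}
We have $[k:k^p]=p$. The variety $Y$ from Theorem~\ref{t:main} is geometrically integral, so its smooth locus is dense. Away from finitely many places, this locus extends to a smooth scheme with geometrically integral fibers. By the Lang--Weil estimate, almost all of the closed fibers have rational points. These points lift by Hensel's lemma.
\end{proof}

For number fields the statement of Corollary~\ref{c:global} is a theorem of Greenleaf \cite{Gl} and Ax--Kochen \cite{AK}.

\subsection{Warning}

\begin{ex} \label{ex:sharp}
Let $b_1,\ldots ,b_e$ be a $p$-basis of $k$. Consider the form
\begin{equation} \label{e:anisotropic}
f=\sum_{\nu}b_1^{\nu_1}\cdots b_e^{\nu_e}\,x_\nu^p,\quad\quad \nu\in\{0,\ldots ,p-1\}^e,
\end{equation}
as a form in $n\ge p^e$ variables, of which $n-p^e$ do not occur. By \S\ref{ss:conventions}(a), all the coordinates $x_\nu$ vanish at any zero of $f$ in a separable extension of $k$. So neither of the two inequalities in Theorem~\ref{t:main} can be improved, whatever the field $k$ is.
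\end{ex}

\begin{rem}
The hypersurface from Example~\ref{ex:sharp} is integral and geometrically irreducible. Nevertheless, if $n=p^e$ it has no $k$-points even when $k$ is separably closed. Thus geometrically irreducible subvarieties are not enough to prove Corollaries~\ref{c:PAC} and~\ref{c:global}.
\end{rem}

\subsection{Relation to earlier work} \label{ss:earlier}
Ax \cite[Theorem D]{Ax} answered his question for fields with abelian absolute Galois group. The reformulation in terms of subvarieties over arbitrary fields is due to Denef, Jarden, and Lewis \cite{DJL}. Koll\'ar \cite[Theorem 2]{Ko} proved that if $k$ has characteristic $0$ and $\sum_jd_j<n$, then $X$ contains a geometrically irreducible subvariety. Hogadi and Xu \cite{HX} extended this to degenerations of rationally connected varieties. In characteristic $p$, Fried and Jarden \cite[Theorem 21.3.6]{FJ} showed that perfect PAC fields are $C_2$ (see also \cite{St2}). Those containing $\bar\BF_p$ are $C_1$, see \cite[Ch.~21]{FJ} and the generalization by Starr \cite{St1}.

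Now let $k$ be a PAC field with $[k:k^p]=p^e$. The above results concern its perfect closure. If the latter is $C_i$ then the argument of \S\ref{ss:step}, applied $e$ times, shows that $k$ is $C_{e+i}$. This gives $C_{e+2}$ in general, $C_{e+1}$ if $k\supset\bar\BF_p$, and the classical fact that $k$ is $C_e$ if it is separably closed. For no other $k$ can one reach $C_e$ by this route, because a $C_0$ field is algebraically closed. For this reason we treat the case $e=1$ directly, without passing to the perfect closure.

\section{Twisted arcs} \label{s:arcs}

\subsection{Taylor expansions} \label{ss:Taylor}
The material of this subsection is classical. Let $K$ be a field with a $p$-basis $b_1,\ldots ,b_e$, where $e\ge 1$.

\begin{lem} \label{l:Taylor}
Let $\fn$ be the maximal ideal of $A=K[[t_1,\ldots ,t_l]]$, and let $h_1,\ldots ,h_e\in\fn$. There is a unique ring homomorphism $\theta :K\to A$ which is the identity modulo $\fn$ and takes each $b_i$ to $b_i+h_i$.
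\end{lem}

\begin{proof}
It is enough to prove existence and uniqueness with $A$ replaced by $A/(t_1^P,\ldots ,t_l^P)$, where $P$ is any power of $p$. In this quotient we must have $\theta (\alpha^P)=\theta (\alpha)^P=\alpha^P$, so $\theta$ is $K^P$-linear. It remains to note that
\[
K=K^P[y_1,\ldots ,y_e]/(y_1^P-b_1^P,\ldots ,y_e^P-b_e^P)
\]
and that $(b_i+h_i)^P=b_i^P$ in the quotient.
\end{proof}

\subsubsection{The homomorphism $\tau$} \label{sss:tau}
Let $\tau :K\to K[[t]]$ be the homomorphism from Lemma~\ref{l:Taylor} such that $\tau (b_e)=b_e+t$ and $\tau (b_i)=b_i$ for $i<e$. Write $\tau (\alpha )=\sum_iD_i(\alpha )t^i$. Let $\tau_s:K\to K[[s]]$ be the same homomorphism with the variable called $s$. Then
\begin{equation} \label{e:iterative}
\sum_iD_i(\alpha )(s+u)^i=\sum_i\tau_s(D_i(\alpha ))\,u^i\quad\mbox{in } K[[s,u]].
\end{equation}
Indeed, both sides are ring homomorphisms in $\alpha$ which are the identity modulo $(s,u)$, and they agree on $b_1,\ldots ,b_e$.

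The uniqueness part of the lemma also shows that the maps $D_i$ commute with every automorphism of $K$ fixing $b_1,\ldots ,b_e$.

For a polynomial $g$ over $K$, let $g^\tau$ be the polynomial over $K[[t]]$ obtained by applying $\tau$ to its coefficients.

\subsection{Contact loci}

\subsubsection{Order of contact}
Fix $n$ and an algebraic closure $\bar K$. By an \emph{arc} we mean an element $x=x(t)\in\bar K[[t]]^n$. For $g\in K[x_1,\ldots ,x_n]$ set
\[
v_x(g):=\ord_t g^\tau (x(t))\in\BZ_{\ge 0}\cup\{\infty\}.
\]
Since $\tau$ is a ring homomorphism,
\[
v_x(gh)=v_x(g)+v_x(h),\quad\quad v_x(g+h)\ge\min (v_x(g),v_x(h)).
\]
For an ideal $I$ set $v_x(I):=\min_{g\in I}v_x(g)$. The minimum can be computed on any set of generators.

\subsubsection{Codimension} \label{sss:codim}
Let $g=(g_1,\ldots ,g_l)$ be a list of forms over $K$, and let $a\in\BZ_{\ge 0}^l$. The corresponding \emph{contact locus} is the set of arcs
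\[
\Cont (g,a):=\{x\,|\, v_x(g_j)\ge a_j \mbox{ for all } j\}.
\]
Choose $M\ge\max_ja_j$. The coefficients of $t^0,\ldots ,t^{a_j-1}$ in $g_j^\tau (x(t))$ are forms over $K$ in the $nM$ coefficients of $x(t)$ modulo $t^M$. Taken for all $j$, they define a cone\footnote{If all the $a_j$ equal $M$, this is a prolongation space in the sense of differential algebra, see \cite{MS}.}
\[
C_M(g,a)\subset\BA^{nM}_K,
\]
and $\Cont (g,a)$ is the preimage of its set of $\bar K$-points. Define
\[
\codim\Cont (g,a):=nM-\dim C_M(g,a).
\]
This number depends only on the set $\Cont (g,a)$, and not on $g$, $a$, or $M$. If $S,S',S''$ are contact loci then clearly
\begin{equation} \label{e:union}
S\subset S'\cup S''\quad\Longrightarrow\quad\codim S\ge\min (\codim S',\codim S'').
\end{equation}

\subsection{Subadditivity}

\begin{prop} \label{p:subadd}
For all $a,a'\in\BZ_{\ge 0}^l$ one has
\begin{equation} \label{e:subadd}
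\codim\Cont (g,a+a')\le\codim\Cont (g,a)+\codim\Cont (g,a').
\end{equation}
\end{prop}

\emph{We will impose the conditions $a$ and $a'$ at two different points of the formal disk and then let the points collide.} The device of replacing a power of $t$ by a variable monic polynomial, in combination with Weierstrass division, is taken from Drinfeld \cite{Dr}.

\begin{proof}
Set $R:=K[[s]]$, $L:=K((s))$, and $u:=t-s$, so that $R[[t]]=R[[u]]$. Set
\[
q_j:=t^{a_j}(t-s)^{a'_j},\quad\quad B_j:=R[[t]]/(q_j).
\]
By the Weierstrass division theorem $B_j=R[t]/(q_j)$, so $B_j$ is a free $R$-module of finite rank.

Choose $M\ge\max_ja_j$ and $M'\ge\max_ja'_j$. Identify $\BA_R^{n(M+M')}$ with the space of $n$-tuples $x(t)$ of polynomials of degree $<M+M'$. Let $W$ be its closed subscheme defined by the conditions
\[
g_j^\tau (x(t))=0\ \mbox{ in } B_j,\quad\quad 1\le j\le l.
\]
After choosing bases in the modules $B_j$, these conditions become homogeneous equations over $R$ for the coefficients of $x(t)$. So $W$ is the affine cone over a projective $R$-scheme. By upper semicontinuity of the fiber dimension,
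\begin{equation} \label{e:semicont}
\dim W_K\ge\dim W_L,
\end{equation}
where $W_K$ and $W_L$ are the special and the generic fiber.

Since $B_j/sB_j=K[t]/(t^{a_j+a'_j})$, we have $W_K=C_{M+M'}(g,a+a')$.

Let us compute $W_L$. The polynomials $t$ and $u$ are coprime in $L[t]$. Therefore the maps from $B_j$ to $R[[t]]/(t^{a_j})$ and to $R[[u]]/(u^{a'_j})$ induce an isomorphism
\[
B_j\otimes_RL\simeq L[t]/(t^{a_j})\times L[u]/(u^{a'_j}).
\]
For the same reason, the coefficients of
\[
y(t):=x(t)\bmod t^M,\quad\quad z(u):=x(s+u)\bmod u^{M'}
\]
form a system of linear coordinates on $\BA_L^{n(M+M')}$. The equations coming from the factors $L[t]/(t^{a_j})$ involve only $y$, and they are the equations of $C_M(g,a)$. The equations coming from the factors $L[u]/(u^{a'_j})$ involve only $z$. By \eqref{e:iterative}, a coefficient $\sum_iD_i(\alpha )t^i$ of $g_j^\tau$ enters them as $\sum_i\tau_s(D_i(\alpha ))u^i$. So these are the equations of $C_{M'}(g,a')$ with the field embedding $\tau_s:K\to L$ applied to their coefficients. Thus
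\[
W_L\simeq (C_M(g,a)\otimes_KL)\times_L(C_{M'}(g,a')\otimes_{K,\tau_s}L).
\]
Base change along any embedding of fields preserves dimension. Hence $\dim W_L=\dim C_M(g,a)+\dim C_{M'}(g,a')$, and \eqref{e:subadd} follows from \eqref{e:semicont}.
\end{proof}

\begin{rem}
It is essential that our forms over $K[[t]]$ are Taylor expansions. E.g., the condition $\ord_t(tx_1(t))\ge a$ has codimension $0$ for $a=1$ and codimension $1$ for $a=2$. The role of \eqref{e:iterative} is to ensure that $g^\tau$ looks the same at $t=0$ as at the generic point $t=s$.
\end{rem}

\section{Fields with $[k:k^p]=p$} \label{s:one}

\subsection{The goal}
In this section we prove the following

\begin{prop} \label{p:one}
Suppose that $[k:k^p]=p$. Let $X\subset\BP^{n-1}_k$ be defined by forms $f_1,\ldots ,f_r$ of degrees $d_1,\ldots ,d_r$ with $\sum_jd_j<n$. Then $X$ contains a geometrically integral closed $k$-subvariety.
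\end{prop}

\subsubsection{The setting}
Choose $b\in k\setminus k^p$, and let $K$ be a separable closure of $k$. Then $b$ is a $p$-basis of $K$. We apply \S\ref{s:arcs} to $K$, with $\tau (b)=b+t$. Let $\fm\subset K[x_1,\ldots ,x_n]$ be the ideal generated by the variables. In this section \emph{ideal} means a homogeneous ideal of $K[x_1,\ldots ,x_n]$ contained in $\fm$.

\subsection{Cheap ideals}

\subsubsection{The number $\lambda$}
For an integer $m\ge 0$ consider the contact locus
\[
S_m:=\{x\,|\, v_x(f_j)\ge md_j\mbox{ for all } j\}.
\]
Set
\[
\lambda :=\inf_{m\ge 1}\frac{\codim S_m}{m}\, .
\]
The cone corresponding to $S_m$ is non-empty and is defined by $m\sum_jd_j$ equations. So $\codim S_m\le m\sum_jd_j$, and therefore
\begin{equation} \label{e:lambda<n}
\lambda <n.
\end{equation}
The assumption on the degrees will be used only through \eqref{e:lambda<n}.

\subsubsection{Definition}
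For an ideal $I$ and a real number $\eps >0$ set
\[
S_m(I,\eps ):=\{x\in S_m\,|\, v_x(I)\ge\eps m\},\quad\quad
\lambda (I,\eps ):=\inf_{m\ge 1}\frac{\codim S_m(I,\eps )}{m}\, .
\]
Here $S_m(I,\eps )$ is a contact locus: one adds to $f_1,\ldots ,f_r$ finitely many forms generating $I$, each with the exponent $\lceil\eps m\rceil$. Clearly $\lambda (I,\eps )\ge\lambda$, and $\lambda (I,\eps )$ does not increase if $I$ or $\eps$ is made smaller.

We say that $I$ is \emph{cheap} if $\lambda (I,\eps )=\lambda$ for some $\eps >0$, and hence for all sufficiently small $\eps >0$.

Applying Proposition~\ref{p:subadd} repeatedly, we get
\[
\codim S_{Nm}(I,\eps )\le N\codim S_m(I,\eps )\quad\mbox{ for all } N\ge 1.
\]
So for any $m_0\geq 1$ we have
\begin{equation} \label{e:large m}
\lambda (I,\eps )=\inf_{m\ge m_0}\frac{\codim S_m(I,\eps )}{m}\, .
\end{equation}

\begin{lem} \label{l:cheap}
(i) The ideal $(f_1,\ldots ,f_r)$ is cheap. An ideal contained in a cheap ideal is cheap.

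(ii) The sum of two cheap ideals is cheap.

(iii) The ideal $\fm$ is not cheap.

(iv) Let $g,h$ be forms. If $(gh)$ is cheap then so is $(g)$ or $(h)$.

(v) Let $g,h$ be forms of the same degree. If $(g^p-bh^p)$ is cheap then so is $(h)$.

(vi) The set of cheap ideals is stable under $\Gal (K/k)$.
\end{lem}

\begin{proof}
(i) If $I=(f_1,\ldots ,f_r)$ then $S_m(I,1)=S_m$. The second statement is clear.

(ii) Let $I$ and $I'$ be ideals, and let $m,m'\ge 1$. Consider the list of forms consisting of $f_1,\ldots ,f_r$, generators of $I$, and generators of $I'$. Both $S_m(I,\eps )$ and $S_{m'}(I',\eps )$ are contact loci for this list (with some of the exponents equal to $0$). Let $a$ and $a'$ be their vectors of exponents. An arc $x$ in the contact locus with exponents $m'a+ma'$ satisfies
\[
v_x(f_j)\ge 2mm'd_j,\quad\quad v_x(I)\ge\eps mm',\quad\quad v_x(I')\ge\eps mm',
\]
so it belongs to $S_{2mm'}(I+I',\eps /2)$. By Proposition~\ref{p:subadd},
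\[
\codim S_{2mm'}(I+I',\eps /2)\le m'\codim S_m(I,\eps )+m\codim S_{m'}(I',\eps ).
\]
Dividing by $2mm'$ and taking the infimum over $m$ and $m'$, we get
\[
\lambda (I+I',\eps /2)\le\frac{\lambda (I,\eps )+\lambda (I',\eps )}{2}\, .
\]
If $I$ and $I'$ are cheap then the right-hand side equals $\lambda$ for small $\eps$.

(iii) Let $0<\eps\le 1$ and $a:=\lceil\eps m\rceil$, so $a\le m$. The arcs with $v_x(\fm )\ge\eps m$ are the arcs $x=t^ay$, where $y$ is arbitrary. By homogeneity $f_j^\tau (x)=t^{ad_j}f_j^\tau (y)$. So $S_m(\fm ,\eps )=t^aS_{m-a}$, and
\[
\codim S_m(\fm ,\eps )=na+\codim S_{m-a}\ge na+\lambda (m-a)=\lambda m+(n-\lambda )a.
\]
By \eqref{e:lambda<n}, this implies that $\lambda (\fm ,\eps )\ge\lambda +(n-\lambda )\eps >\lambda$.

(iv) We have $S_m((gh),\eps )\subset S_m((g),\eps /2)\cup S_m((h),\eps /2)$. So \eqref{e:union} shows that $\lambda ((gh),\eps )$ is at least the minimum of $\lambda ((g),\eps /2)$ and $\lambda ((h),\eps /2)$.

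(v) Set $w:=g^p-bh^p$. For an arc $x$ set $G:=g^\tau (x(t))$ and $H:=h^\tau (x(t))$. Then $w^\tau (x(t))=G^p-(b+t)H^p$. The derivative of this series with respect to $t$ is $-H^p$. Differentiation lowers the order by at most $1$, so
\begin{equation} \label{e:derivative}
p\cdot v_x(h)\ge v_x(w)-1.
\end{equation}
If $\eps m\ge 2$, it follows that $S_m((w),\eps )\subset S_m((h),\eps /(2p))$. By \eqref{e:large m}, we get $\lambda ((h),\eps /(2p))\le\lambda ((w),\eps )$.

(vi) An element $\sigma\in\Gal (K/k)$ fixes $b$, so it commutes with the maps $D_i$ (see \S\ref{sss:tau}). Hence the $K$-scheme $C_M(\sigma g,a)$ is the $\sigma$-conjugate of $C_M(g,a)$ and has the same dimension. Since $\sigma f_j=f_j$, we get $\lambda (\sigma I,\eps )=\lambda (I,\eps )$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:one}}
The polynomial ring is Noetherian, so by Lemma~\ref{l:cheap}(i-ii) there is a \emph{largest} cheap ideal $\fp$. It contains $f_1,\ldots ,f_r$, and a form $g$ belongs to $\fp$ if and only if $(g)$ is cheap. By (iv), the homogeneous ideal $\fp$ is prime. By (iii), $\fp\ne\fm$. So
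\[
Z:=\Proj (K[x_1,\ldots ,x_n]/\fp )
\]
is a non-empty integral closed subscheme of $X\otimes_kK$.

Suppose that $b$ is a $p$-th power in the function field $K(Z)$. Then $b=(g/h)^p$ for some forms $g,h$ of the same degree with $h\notin\fp$. So $g^p-bh^p\in\fp$, and (v) gives $h\in\fp$, which is a contradiction. Thus the $p$-basis of $K$ stays $p$-independent in $K(Z)$, i.e., $K(Z)/K$ is separable. Since $K$ is separably closed, this extension is regular. So $Z$ is geometrically integral.

Finally, $\fp$ is stable under $\Gal (K/k)$ by (vi). By Galois descent, $Z=Y\otimes_kK$ for a closed subscheme $Y\subset X$. This $Y$ is geometrically integral. \hfill\qedsymbol

\begin{ex}
Let $r=1$, $f_1=x_1^p-bx_2^p$, $n>p$. Using \eqref{e:derivative}, one sees that $S_m$ consists of the arcs such that $t^m$ divides $x_1(t)$ and $x_2(t)$. So $\lambda =2$ and $Y$ is the subspace $x_1=x_2=0$. With ordinary arcs instead of twisted ones we would get $\lambda =1$ and $Y=X$, which is not geometrically reduced.
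\end{ex}

\subsection{Relation to \cite{Mu} and \cite{Ko}}
This subsection is not used in the proofs. If one replaces $\tau$ by the inclusion of constants, our contact loci become the usual ones, see \cite{ELM}. The definition of $\lambda$ then turns into a version of Musta\c{t}\u{a}'s formula for the log canonical threshold (see \cite{Mu}, and \cite{Zh} for characteristic $p$). The ideal $\fp$ is an analog of the ideal of the minimal log canonical center \cite{Ka}. Lemma~\ref{l:cheap}(ii) takes the place of the connectedness theorem, which is proved in \cite{Ko} by means of resolution of singularities and Kawamata--Viehweg vanishing.

In the untwisted situation all the statements of Lemma~\ref{l:cheap} except (v) remain true in any characteristic, and they produce a geometrically irreducible subvariety. It is statement (v) that requires the twist.

\section{Deducing Theorem~\ref{t:main} from Proposition~\ref{p:one}} \label{s:general}

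\subsection{The induction step} \label{ss:step}
Let us say that a field has property $(T_i)$ if every system of forms over it of degrees $d_1,\ldots ,d_r$ in $n>\sum_jd_j^i$ variables has a nontrivial zero in some regular extension. Proposition~\ref{p:one} says that fields with $[k:k^p]=p$ have property $(T_1)$.

Let $k$ be a field with a $p$-basis $b_1,\ldots ,b_e$, where $e\ge 1$. Set
\[
k':=\bigcup_m k(b_e^{1/p^m}).
\]
The elements $b_1,\ldots ,b_{e-1},b_e^{1/p^m}$ form a $p$-basis of $k(b_e^{1/p^m})$. So $b_1,\ldots ,b_{e-1}$ form a $p$-basis of $k'$. Let $\tau :k\to k[[t]]$ be as in \S\ref{sss:tau}.

\begin{lem} \label{l:regular}
Let $F$ be a regular extension of $k'$. Then $F((t))$, viewed as an extension of $k$ via $\tau$, is regular.
\end{lem}

\begin{proof}
Since $F/k'$ is separable, $F$ has derivations $\partial_1,\ldots ,\partial_{e-1}$ such that $\partial_ib_j=\delta_{ij}$ for $i,j<e$. They kill $b_e$ because it is a $p$-th power in $F$. Extend them to $F((t))$ coefficientwise, and set $\partial_e:=d/dt$. Then $\partial_i\tau (b_j)=\delta_{ij}$ for all $i,j\le e$. By \S\ref{ss:conventions}(a-b), our extension is separable.

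Now let $l\subset F((t))$ be a finite extension of $\tau (k)$. It is separable over $\tau (k)$. Its elements are integral over $F[[t]]$, so $l\subset F[[t]]$. Reduction modulo $t$ identifies the extension $l/\tau (k)$ with a finite separable extension of $k$ inside $F$. The latter is contained in $k'$ because $k'$ is algebraically closed in $F$. But $k'/k$ is purely inseparable, so $l=\tau (k)$.
\end{proof}

\begin{lem} \label{l:step}
If $k'$ has property $(T_i)$ then $k$ has property $(T_{i+1})$.
\end{lem}

The proof combines the Tsen--Lang count \cite{La} with the following case of Greenberg's theorem \cite[Theorem 1]{Gr}: \emph{for any field $F$ and any finite system of polynomial equations over $F[[t]]$, there is an $m\ge 1$ such that every solution modulo $t^m$ is congruent modulo $t$ to an exact solution in $F[[t]]$.}

\begin{proof}
Let $f_1,\ldots ,f_r$ be forms over $k$ of degrees $d_1,\ldots ,d_r$ in $n>\sum_jd_j^{i+1}$ variables. For $m\ge 1$ let $f_{j,m}$ be the form over $k[t]$ obtained from $f_j^\tau$ by discarding the terms divisible by $t^m$.

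Let us look for a solution of the system $f_{1,m}=\ldots =f_{r,m}=0$ in polynomials in $t$ of degree $\le N$. There are $n(N+1)$ unknown coefficients, and the $j$th equation amounts to the vanishing of $d_jN+m$ forms of degree $d_j$ in them. If $N$ is large then
\[
\sum_j(d_jN+m)d_j^i<n(N+1).
\]
So there is a nonzero solution $x\in F_m[t]^n$, where $F_m$ is a regular extension of $k'$. After dividing $x$ by a power of $t$, we can assume that $x(0)\ne 0$.

The tensor product of all the fields $F_m$ over $k'$ is a domain, and its fraction field $F$ is regular over $k'$. For every $m$, the system $f_1^\tau =\ldots =f_r^\tau =0$ has a solution modulo $t^m$ in $F[[t]]^n$ which is nonzero modulo $t$. By Greenberg's theorem, it has a nonzero exact solution. This is a nontrivial zero of $f_1,\ldots ,f_r$ in the extension $\tau :k\to F((t))$, which is regular by Lemma~\ref{l:regular}.
\end{proof}

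\subsection{End of the proof}
By Proposition~\ref{p:one}, Lemma~\ref{l:step}, and induction on $e$, every field $k$ with $[k:k^p]=p^e$, $1\le e<\infty$, has property $(T_e)$. In view of \S\ref{ss:conventions}(c), this is the first statement of Theorem~\ref{t:main}.

To get the bound on the dimension, set $c:=n-1-\sum_jd_j^e$. Let $\ell_1,\ldots ,\ell_c$ be linear forms in $n$ variables whose $cn$ coefficients are independent indeterminates. Let $E$ be the field obtained from $k$ by adjoining these indeterminates together with their $p^m$-th roots for all $m$. It is an increasing union of purely transcendental extensions of $k$, so it is regular over $k$. Moreover, $E=E^pk$. So a $p$-basis of $k$ is a $p$-basis of $E$, and $E$ has property $(T_e)$.

Since $\sum_jd_j^e+c<n$, the forms $f_1,\ldots ,f_r,\ell_1,\ldots ,\ell_c$ have a common nontrivial zero in a regular extension $E'$ of $E$. Let $Y$ be the closure of the image of the corresponding morphism $\Spec E'\to X$. The extension $E'/k$ is regular, so $Y$ is geometrically integral. By construction, $Y$ meets the generic linear subspace of $\BP^{n-1}$ of codimension $c$. Therefore $\dim Y\ge c$. \hfill\qedsymbol

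\end{document}
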